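# The Logic of Nonzero Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** Monadic second-order logic (MSO) on the infinite binary tree becomes undecidable when it can say "for almost every branch". We show that universal set quantifiers are the only obstruction, and we determine which of them are harmful. We consider a logic with almost-sure and positive branch quantifiers, arbitrarily nested existential set quantifiers, least and greatest fixed points, and universal set quantifiers over *tame* ranges. It defines exactly the languages of non-deterministic nonzero automata, hence it is decidable. It has a fragment, closed under negation, which contains full MSO, thin MSO with the probabilistic quantifier, and CTL* with qualitative probabilities. Tameness of an MSO-definable range is decidable, and a single universal quantifier over any other such range yields undecidability. The method also applies to alternating automata in which Adam makes infinitely many choices, and to satisfiability over Markov chains.

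## 1 Introduction

Rabin proved that MSO on the infinite binary tree has the same expressive power as tree automata, and is therefore decidable [15]. Satisfiability of most temporal logics, with or without recursion, can be decided by appealing to this one theorem. It is natural to ask for a theorem playing the same role for probabilistic logics. Such a theorem has to be qualitative, since satisfiability of quantitative pCTL is undecidable [6].

Michalewski and Mio [12] proposed the logic MSO+∇, where ∇ means "for almost every branch". Bojańczyk [3] translated into automata the fragment whose set quantifiers range over thin sets, and emptiness of these automata was decided in [4]. Fournier and Gimbert [8] introduced alternating nonzero automata and decided emptiness when Adam has limited choice. They asked for larger decidable classes. Then both MSO+∇ [2, 5] and the general emptiness problem [2] turned out to be undecidable.

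The decidable fragment recorded in [5] consists of one outermost block of existential set quantifiers followed by a thin formula. It allows no other unrestricted set quantifier and no recursion. The conclusion of [2] asks for a decidable extension of MSO with a probabilistic operator. In this paper we give one, and we show that its restriction on universal quantifiers cannot be relaxed.

**Logic.** A *guard* is an MSO formula which defines the range of a set quantifier. Roughly, a guard is *wild* if it lets the quantifier choose independent bits all over a set of branches of positive measure, and it is *tame* otherwise. The *tame logic* extends MSO with almost-sure and positive branch quantifiers, fixed points, unrestricted existential set quantifiers and tamely guarded universal ones. These constructs can be nested freely.

- The tame logic corresponds effectively to non-deterministic nonzero automata, so its satisfiability problem is decidable (Theorem 3).
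- Its *symmetric* fragment is closed under negation. This fragment contains MSO, the logic of [3] and the logic CTL*$[\exists,\forall,\mathbb P_{>0},\mathbb P_{=1}]$ of [8], and it is closed under fixed points.
- Tameness is decidable, and every wild guard leads to undecidability (Theorem 4).
- In particular, restrict the set quantifiers of MSO+∇ to an MSO-definable family closed under subsets. The result is decidable if and only if every member of the family has a closure of measure zero (Corollary 13). For example, antichain logic with ∇ is undecidable.
- With thin guards, satisfiability over all Markov chains is decidable as well (Corollary 17).

**Automata.** We define alternating nonzero automata with *harmless choice for Adam* by two conditions on the cycles of the transition graph. This class contains both the automata with limited choice and the classical alternating parity automata.

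- These automata have equivalent non-deterministic ones, so their emptiness is decidable. If either condition is dropped, emptiness is undecidable (Theorem 15).

The decidable class of almost-sure Büchi automata of [2, 7] is not covered by this result. Our dichotomy concerns guards under which arbitrary formulas may be written.

**Method.** Countably many statements of the form "this set is null" or "this set is not null" can all be certified by just two sets of nodes. Given these two sets, probabilistic quantifiers can be replaced by MSO formulas. A fixed point depends on only countably many such statements. So does a tame quantifier, even when its range is uncountable.

Several ingredients come from earlier work. Subtrees of positive measure serve as witnesses in [3, 4], and the positive witnesses of [8] merge countably many of them. Our treatment of tame guards extends that of thin sets in [3], using the distinction between uniquely and non-uniquely labelled subtrees from [1]. The undecidability proof adapts the reduction of [2, 7], in which Adam hides the outcomes of coin tosses. It also uses the coding of inner nodes by leaves from [14]. A decidable fixed-point logic with one-step probabilistic modalities appears in [11]. Our quantifiers concern whole branches.

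**Organization of the paper.** Section 2 defines the automata and the logic, and Section 3 gives an example. Section 4 introduces certificates, which Section 5 uses to translate formulas into automata. Section 6 treats wild guards, Section 7 alternating automata and Section 8 Markov chains. Three technical proofs are in the appendix.

## 2 Nonzero automata and the tame logic

**Trees.** A *node* is a word in $\{0,1\}^*$. A *branch* is a word in $\{0,1\}^\omega$, identified when convenient with the set of its finite prefixes. Every node counts as its own ancestor and descendant. The *cone* $[n]$ is the set of branches visiting $n$, and $\mu$ is the uniform measure, so $\mu([n])=2^{-|n|}$. With a set $U$ of nodes we associate:

- its *closure* $\mathrm{cl}(U)$, the set of branches all of whose nodes have a descendant in $U$;
- the set $U^\infty$ of branches visiting $U$ infinitely often;
- for $n\in U$, the set $\mathrm{stay}(U,n)$ of branches which visit $n$ and remain in $U$ from $n$ on.

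The set $U$ is *thin* if $\mathrm{cl}(U)$ is countable.

A tuple $\bar X$ of $k$ sets of nodes is a tree labelled by $\{0,1\}^k$, so a property $P(\bar X)$ is a tree language. Nodes are coded by singletons. MSO has the ancestor relation and the two child relations. We use three standard facts:

- MSO is decidable, and effectively equivalent to non-deterministic parity tree automata [15, 16].
- Alternating tree automata with ω-regular winning conditions translate effectively into MSO [13].
- MSO can express that an MSO-definable family of sets, or of branches, is countable [1].

**Automata.** A (non-deterministic) *nonzero automaton* has a finite totally ordered set $Q$ of states, a set of initial states, transitions in $Q\times\Sigma\times Q\times Q$, and three subsets $F_\forall,F_1,F_{>0}$ of $Q$. States in $F_{>0}$ are called *positive*. Runs are defined as usual, and the *limsup* of a branch is the largest state it sees infinitely often.

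For a run $\rho$, let $\mathrm{Bad}(\rho)$ be the set of branches whose limsup is not in $F_1$. For a node $n$ with a positive state, let $\mathrm{Pos}(\rho,n)=\mathrm{stay}(\rho^{-1}(F_{>0}),n)$. The run is *accepting* if it satisfies three conditions:

- **Sure.** Every branch has its limsup in $F_\forall$.
- **Almost-sure.** $\mu(\mathrm{Bad}(\rho))=0$.
- **Positive.** $\mu(\mathrm{Pos}(\rho,n))>0$ for every $n$ with a positive state.

The same definitions apply to runs on the subtree of a node. A property is *recognizable* if it is the language of such an automaton.

**Theorem 1** ([4]). *Emptiness of nonzero automata is decidable.*

The automata of [4] have a single initial state, which makes no difference for emptiness.

**Guards.** A *guard* is an MSO formula $\gamma(Y,\bar X)$. For each value of the parameters $\bar X$, it defines a range for $Y$.

**Definition 2** (Switches, tame guards). A *switch* for $\gamma$ at $\bar X$ is a triple $(V,Y_0,Y_1)$ such that:

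- $V$ is an antichain of nodes;
- $Y_0$ and $Y_1$ differ in the subtree of each $v\in V$, and agree outside these subtrees;
- $\gamma(Y,\bar X)$ holds for every *mixture* $Y$, that is, for every set which agrees with $Y_1$ below the nodes of some subset of $V$ and with $Y_0$ elsewhere.

The guard is *wild* if, for some $\bar X$, it has a switch with $\mu(\mathrm{cl}(V))>0$. Otherwise it is *tame*.

Every switch has a mixture $Y$ which meets the subtree of each $v\in V$, and then $\mathrm{cl}(V)\subseteq\mathrm{cl}(Y)$. So a guard is tame if all the sets in its ranges have null closure. This covers finite sets, branches and thin sets. A guard is also tame if each of its ranges is countable.

**Syntax.** *Tame formulas* are generated by five rules, where $\varphi$ and the $\varphi_i$ are tame formulas.

- **(R1)** $\psi[\varphi_1,\dots,\varphi_k]$, where $k\ge0$ and $\psi$ is an MSO formula with $k$ holes, all in positive position. The node quantifiers of $\psi$ may bind variables of the $\varphi_i$, but its set quantifiers may not.
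- **(R2)** $\exists Y\,\varphi$.
- **(R3)** $\forall Y(\gamma\to\varphi)$, where $\gamma$ is a tame guard.
- **(R4)** $\mathbb P_{=1}\pi\,\varphi$ and $\mathbb P_{>0}\pi\,\varphi$, where $\pi$ is a branch variable.
- **(R5)** $[\mathrm{lfp}_{Y,y}\,\varphi](x)$ and $[\mathrm{gfp}_{Y,y}\,\varphi](x)$, where $Y$ occurs only positively in $\varphi$.

Rule (R1) provides all of MSO, as well as conjunction, disjunction and node quantifiers over tame formulas. A tame formula is *symmetric* if it uses (R2) only in the form $\exists Y(\gamma\wedge\varphi)$ with $\gamma$ tame.

**Semantics.** The formula $\mathbb P_{=1}\pi\,\varphi$ holds if $\varphi$ is satisfied by all branches of some Borel set of measure $1$. This is the quantifier ∇. The formula $\mathbb P_{>0}\pi\,\varphi$ is defined likewise with a Borel set of positive measure. The formulas of (R5) say that $x$ belongs to the least, respectively greatest, fixed point of $Y\mapsto\{y\mid\varphi(y,Y)\}$. Other free variables are allowed in all the rules.

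**Theorem 3** (Logic and automata). *A property is definable by a tame formula if and only if it is recognizable, and both translations are effective. Hence satisfiability of tame formulas is decidable. Moreover, the symmetric formulas are effectively closed under negation.*

**Theorem 4** (Dichotomy). *It is decidable whether a guard is tame. For every wild guard $\gamma(Y,\bar X)$, truth is undecidable for the sentences*
$$\exists\bar X\,\exists\bar W\,\big(\psi\wedge\forall Y(\gamma\to\mathbb P_{>0}\pi\,\chi)\big),\qquad \psi,\chi\text{ in MSO}.$$

## 3 An example: repairable nodes

**A recursive specification.** Let $\psi(y,Y)$ be an MSO formula, read as "$Y$ is an admissible set of checkpoints for a fault at $y$". Call a node *repairable* if it has an admissible set which almost every branch visits only finitely often, and whose elements are themselves repairable. We want this recursion to be well founded, so the formula is
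$$\big[\mathrm{lfp}_{R,y}\ \exists Y\,\big(Y\subseteq R\ \wedge\ \psi(y,Y)\ \wedge\ \mathbb P_{=1}\pi\ (\pi\notin Y^\infty)\big)\big](x).$$
Every repairable node has its own witness $Y$, and these witnesses may overlap. The quantifier $\exists Y$ cannot simply be moved to the front.

**Separating recursion from probability.** One witness per node is enough, so only countably many sets $Y^\infty$ need to be null. Their union is contained in a single null set of the form $Z^\infty$. Hence $x$ is repairable if and only if there is $Z$ with $\mu(Z^\infty)=0$ such that
$$\big[\mathrm{lfp}_{R,y}\ \exists Y\,\big(Y\subseteq R\ \wedge\ \psi(y,Y)\ \wedge\ Y^\infty\subseteq Z^\infty\big)\big](x).$$
This last formula is expressible in MSO, and a nonzero automaton can guess $Z$.

Two difficulties remain in general. Positive probabilities must be certified as well, and a universal quantifier may test continuum many sets of branches.

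## 4 Certificates

**Definition 5** (Certificates). A *certificate* is a pair $(Z,T)$ of sets of nodes such that $\mu(Z^\infty)=0$ and $\mu(\mathrm{stay}(T,n))>0$ for every $n\in T$. It *certifies* a null Borel set $B$ if $B\subseteq Z^\infty$. It certifies a Borel set $B$ of positive measure if $\mathrm{stay}(T,n)\subseteq B$ for some $n\in T$.

**Lemma 6.** *For every countable family of Borel sets, some certificate certifies all its members.*

*Proof.* We use the regularity of $\mu$ [10, Theorem 17.10].

Let $N$ be the union of the null members. For each $k$, choose an antichain $Z_k$ of nodes of depth at least $k$ whose cones cover $N$ and have total measure at most $2^{-k}$. Let $Z=\bigcup_kZ_k$. Then $N\subseteq Z^\infty$, and $Z^\infty$ is null by the Borel–Cantelli lemma.

Let $B_1,B_2,\dots$ be the members of positive measure. Since $\mu$ has no atoms, there are Borel sets $B_i'\subseteq B_i$ with $0<\mu(B'_{i+1})\le\mu(B'_i)/3$. The sets $B_i'\setminus\bigcup_{j>i}B_j'$ are pairwise disjoint and have positive measure. So there are pairwise disjoint compact sets $C_i\subseteq B_i$ of positive measure.

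By compactness, we can choose a node $n_i$, other than the root, such that $\mu(C_i\cap[n_i])>0$ and the cone of the parent of $n_i$ misses $C_1,\dots,C_{i-1}$. Let $T_i$ be the set of descendants $m$ of $n_i$ with $\mu(C_i\cap[m])>0$, and let $T=\bigcup_iT_i$.

No node $m\in T_i$ has a child in $T_j$ with $j\ne i$. Otherwise $[m]$ would meet both $C_i$ and $C_j$, and $m$ would be a descendant of the parents of both $n_i$ and $n_j$. This contradicts the choice of $n_{\max(i,j)}$.

Hence a branch which stays in $T$ from $n_i$ on stays in $T_i$. As $C_i$ is closed, $\mathrm{stay}(T,n_i)\subseteq C_i\subseteq B_i$. Finally, for $m\in T_i$, almost every branch of $C_i\cap[m]$ stays in $T_i$, because the others lie in countably many cones on which $C_i$ is null. So $(Z,T)$ is a certificate. ∎

We say that a statement holds *for all large certificates* if there is a countable family of Borel sets such that it holds for every certificate which certifies this family. By Lemma 6, the statement then holds for at least one certificate. If each of countably many statements holds for all large certificates, so does their conjunction.

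**Definition 7** (Surrogates). An MSO formula $P^*(\bar X,Z,T)$ is a *surrogate* of a property $P(\bar X)$ if, for every $\bar X$:

- **(S)** if $P^*(\bar X,Z,T)$ holds for some certificate, then $P(\bar X)$ holds;
- **(L)** if $P(\bar X)$ holds, then $P^*(\bar X,Z,T)$ holds for all large certificates.

**Lemma 8.** *A property is recognizable if and only if it has a surrogate. Both directions are effective.*

*Proof.* Given an automaton, let $P^*$ say that there is a run $\rho$ such that:

- (a) every branch has its limsup in $F_\forall$;
- (b) $\mathrm{Bad}(\rho)\subseteq Z^\infty$;
- (c) for every $n$ with a positive state, there is $m\in T$ with $\mathrm{stay}(T,m)\subseteq\mathrm{Pos}(\rho,n)$.

If $(Z,T)$ is a certificate, such a run is accepting, which gives (S). For (L), take an accepting run $\rho$ and the family consisting of $\mathrm{Bad}(\rho)$ and the sets $\mathrm{Pos}(\rho,n)$.

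Conversely, if $P^*$ is a surrogate, then $P(\bar X)$ holds exactly when $P^*(\bar X,Z,T)$ holds for some certificate. A nonzero automaton can guess $Z$, $T$ and a run of a parity automaton for $P^*$. The construction is in Appendix A. ∎

## 5 From formulas to automata

We show that each rule preserves the existence of a surrogate.

### 5.1 MSO contexts, projections and fixed points

**Lemma 9.** *Properties with a surrogate are effectively closed under (R1), (R2) and (R5).*

*Proof.* For (R1), take $\psi[\varphi_1^*,\dots,\varphi_k^*]$. Given a certificate, each $\varphi_i^*$ implies $\varphi_i$. The holes are positive, so (S) holds. Now fix the free variables. The set variables of the $\varphi_i$ are then fixed, and their node variables take countably many values. For all large certificates, $\varphi_i^*$ and $\varphi_i$ therefore agree on all these values. This gives (L).

For (R2), take $\exists Y\varphi^*$.

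For (R5), fix the parameters $\bar X$ and consider the monotone operators
$$F(Y)=\{y\mid\varphi(y,Y,\bar X)\},\qquad F^*(Y)=\{y\mid\exists Y'\subseteq Y\ \ \varphi^*(y,Y',\bar X,Z,T)\}.$$
The least and greatest fixed points of $F^*$ are MSO-definable from $\bar X,Z,T$, and we take membership in them as surrogates. For every certificate and every $Y$, we have $F^*(Y)\subseteq F(Y)$, by (S) and monotonicity of $F$. The same inclusion follows for the fixed points, which proves (S).

For (L), note that for each fixed $Y$, the equality $F^*(Y)=F(Y)$ holds for all large certificates, since there are countably many nodes $y$. Applied to $Y=\mathrm{gfp}\,F$, this gives $\mathrm{gfp}\,F\subseteq\mathrm{gfp}\,F^*$.

For the least fixed point, let $Y_\alpha=F(Y_{<\alpha})$, where $Y_{<\alpha}=\bigcup_{\beta<\alpha}Y_\beta$. This is an increasing chain of subsets of a countable set, so it reaches $\mathrm{lfp}\,F$ at a countable ordinal. Hence, for all large certificates, $F^*(Y_{<\alpha})=Y_\alpha$ for all $\alpha$ simultaneously. By induction, $Y_\alpha\subseteq\mathrm{lfp}\,F^*$ for every $\alpha$. ∎

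### 5.2 Tame guards

The next lemma is proved in Appendix B. Its last clause is only needed in Section 6.

**Lemma 10** (Thinning). *If $\mu(\mathrm{cl}(U))>0$, there is an antichain $V\subseteq U$ with $\mu(\mathrm{cl}(V))>0$, such that every node with a descendant in $V$ has a leftmost descendant in $V$. The same holds for every finite atomless measure in place of $\mu$.*

We now show that one certificate can serve the whole range of a tame guard.

**Lemma 11** (Uniform certificates). *Let $\gamma(Y,\bar X)$ be tame and let $P(Y,\bar X)$ be recognizable. One can compute an MSO formula $P^\gamma(Y,\bar X,Z,T)$ such that, for every $\bar X$:*

1. *for every certificate and every $Y$, the formula $P^\gamma$ implies $P$;*
2. *for all large certificates, every $Y$ which satisfies $\gamma$ and $P$ satisfies $P^\gamma$.*

The point is that the countable family implicit in (2) does not depend on $Y$.

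*Proof.* Let $\mathcal G$ be a parity automaton for $\gamma$ and let $\mathcal A$ be a nonzero automaton for $P$. Fix $\bar X$.

**Rigid pairs.** Let $n$ be a node and $r$ a state of $\mathcal G$. The pair $(n,r)$ is *rigid* if there is exactly one subset $U$ of the subtree of $n$ such that $\mathcal G$ accepts this subtree from $r$ when it is labelled by $(U,\bar X)$. We then write $U_{n,r}$ for this subset.

For an accepting run $g$ of $\mathcal G$ on $(Y,\bar X)$, let $D(g)$ be the set of nodes $n$ such that $(n,g(n))$ is not rigid. This set is MSO-definable from $g$ and $\bar X$. It is closed under ancestors, since a second labelling below a node yields a second labelling below its parent. So $\mathrm{cl}(D(g))$ consists of the branches which never leave $D(g)$.

We claim that $\mathrm{cl}(D(g))$ is null. If not, Lemma 10 gives an antichain $V\subseteq D(g)$ whose closure has positive measure. Below each $v\in V$, replace $Y$ by a different set accepted from $g(v)$, and call the result $Y_1$. A branch meets $V$ at most once, so the accepting runs can be pasted together for every mixture of $Y$ and $Y_1$. Thus $(V,Y,Y_1)$ is a switch, contradicting tameness.

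**The formula.** Let $P^\gamma$ say that there are an accepting run $g$ of $\mathcal G$ and a run $\rho$ of $\mathcal A$, both on $(Y,\bar X)$, such that $\rho$ satisfies conditions (a) and (c) from Lemma 8 together with

- (b′) $\mathrm{Bad}(\rho)\subseteq Z^\infty\cup\mathrm{cl}(D(g))$.

By the claim, such a run $\rho$ is accepting whenever $(Z,T)$ is a certificate. This proves (1).

**The countable family.** Consider the triples $(n,r,q)$ such that $(n,r)$ is rigid and $\mathcal A$ has an accepting run from $q$ on the subtree of $n$ labelled by $(U_{n,r},\bar X)$. Fix one such run $\rho_{n,r,q}$ for each triple. The family consists of all the sets $\mathrm{Bad}(\rho_{n,r,q})$ and $\mathrm{Pos}(\rho_{n,r,q},m)$. It is countable and depends only on $\bar X$.

Let $(Z,T)$ certify this family, and let $Y$ satisfy $\gamma$ and $P$, with accepting runs $g$ and $\rho$. Write $D=D(g)$, and call *border nodes* the nodes outside $D$ whose strict ancestors all belong to $D$. Below a border node $n$, the set $Y$ coincides with $U_{n,g(n)}$, and $\rho$ restricts to an accepting run. So we can replace $\rho$ below every border node $n$ by $\rho_{n,g(n),\rho(n)}$. We obtain a run $\rho'$ on $(Y,\bar X)$.

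A branch either lies in $\mathrm{cl}(D)$, where $\rho'$ agrees with $\rho$, or visits a border node. Hence $\rho'$ satisfies (a) and (b′). It satisfies (c) at all nodes outside $D$, by the choice of the family.

Finally, let $m\in D$ have a positive state. The set $\mathrm{Pos}(\rho,m)$ has positive measure, so it is not contained in $\mathrm{cl}(D)$. Hence there is a border node $n$ below $m$ such that all states on the path from $m$ to $n$ are positive. Then $\mathrm{Pos}(\rho',m)$ contains $\mathrm{Pos}(\rho_{n,g(n),\rho(n)},n)$, which is certified. This proves (c) at $m$, and (2) follows. ∎

### 5.3 Proof of Theorem 3

We construct surrogates by induction on formulas, passing between surrogates and automata by Lemma 8. Lemma 9 handles (R1), (R2) and (R5). For (R3), Lemma 11 shows that $\forall Y(\gamma\to\varphi^\gamma)$ is a surrogate.

For (R4), let $\beta$ be the tame guard "$\pi$ is a branch". We take as surrogates:

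- for $\mathbb P_{=1}\pi\,\varphi$, "every branch outside $Z^\infty$ satisfies $\varphi^\beta$";
- for $\mathbb P_{>0}\pi\,\varphi$, "for some $n\in T$, every branch of $\mathrm{stay}(T,n)$ satisfies $\varphi^\beta$".

Property (S) follows from Lemma 11(1). For (L), add one set to the family of Lemma 11(2). In the first case it is a null Borel set outside which $\varphi$ holds. In the second it is a Borel set of positive measure on which $\varphi$ holds.

So tame formulas translate into automata, and Theorem 1 decides their satisfiability. Conversely, the definition of an accepting run is directly a tame formula, using (R1), (R2) and (R4).

It remains to negate symmetric formulas. We first check that the set of branches satisfying a tame formula $\varphi$ is Borel once the other variables are fixed. By Lemma 11, for a suitable certificate, this set is defined by the MSO formula $\varphi^\beta$ with parameters. Take a parity automaton for $\varphi^\beta$. It accepts the tree with $\pi$ marked exactly when it has an accepting path of states along $\pi$ which sends to each sibling a state accepting that unmarked subtree. This is an ω-regular condition on a sequence which depends continuously on $\pi$, so the set is Borel.

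Consequently $\neg\mathbb P_{=1}\pi\,\varphi$ is equivalent to $\mathbb P_{>0}\pi\,\neg\varphi$. Negation also exchanges the two guarded quantifiers, and turns an (R1) context into one applied to the negated subformulas. It exchanges lfp and gfp, with the fixed-point variable complemented. Complementing a parameter preserves tameness of a guard. So negations can be pushed inwards within the symmetric fragment. ∎

## 6 Undecidability with wild guards

**Probabilistic automata.** A *simple probabilistic automaton* $\mathcal P$ has states $S$, an initial state $s_0$, final states, and a function $\delta:S\times\Sigma\times\{0,1\}\to S$. On a letter $a$, it tosses a fair coin $c$ and moves from $s$ to $\delta(s,a,c)$. It has *value 1* if it accepts finite words with probability arbitrarily close to $1$. Whether a simple probabilistic automaton has value 1 is undecidable ([9]; see [2] for this formulation).

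We add a letter $\#$, on which $\mathcal P$ ignores the coin and returns to $s_0$. Reading $\#$ in a non-final state is a *failure*.

**Simulation along an antichain.** Let $V$ be an antichain. A node $u$ is *active* if $u0$ has a descendant in $V$ and $u1$ has a leftmost descendant in $V$. We denote the latter by $v(u)$.

The map $u\mapsto v(u)$ is injective. Indeed, suppose $v(u)=v(u')$ with $u$ a strict ancestor of $u'$. Then $u'$ is a descendant of $u1$. An element of $V$ below $u'0$ lies below $u1$ and to the left of $v(u)$, a contradiction.

Let $\ell$ assign a letter of $\Sigma\cup\{\#\}$ to each active node, and let $y:V\to\{0,1\}$. Along a branch we run $\mathcal P$ as follows. At each active node $u$, it reads $\ell(u)$ with the coin $d\oplus y(v(u))$, where $d$ is the direction taken by the branch at $u$. Other nodes are skipped. The branch is *good* if it belongs to $\mathrm{cl}(V)$, the letter $\#$ is read infinitely often, and there are finitely many failures. Being good is MSO-definable from $V,\ell,y$.

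**Lemma 12.**

1. *If $\mathcal P$ has value 1 and $V$ is as in the conclusion of Lemma 10, there is $\ell$ such that, for every $y$, the good branches have positive measure.*
2. *If $\mathcal P$ does not have value 1, then for every antichain $V$ and every $\ell$ there is $y$ such that the good branches have measure zero.*

*Proof.* (1) Choose words $w_i$ accepted with probability at least $1-2^{-i}$. Let $\ell(u)$ be the letter at position $|u|$ of $w_1\#w_2\#\cdots$, and fix $y$.

Consider first the *full* simulation, which skips no node and uses the coin $d$ at inactive nodes. On a random branch its coins are independent and fair. By Borel–Cantelli, it almost surely has finitely many failures.

On a branch of $\mathrm{cl}(V)$, an inactive node has only one child with a descendant in $V$. So the branches of $\mathrm{cl}(V)$ with at least $k$ inactive nodes have measure at most $2^{-k}$. Almost every branch of $\mathrm{cl}(V)$ thus has finitely many inactive nodes. On such a branch, the two simulations agree after the first $\#$ beyond the last inactive node. Hence almost every branch of $\mathrm{cl}(V)$ is good.

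(2) There is $\varepsilon>0$ such that every word is rejected with probability at least $\varepsilon$. Choose the bits of $y$ independently and uniformly at random, and fix a branch on which $\#$ is read infinitely often. The letters read do not depend on $y$. Since $v$ is injective, the coins are independent and fair. The successive blocks therefore fail independently, each with probability at least $\varepsilon$.

So each fixed branch is good with probability $0$. Being good is a Borel condition on the pair formed by the branch and $y$, and Fubini's theorem gives the required $y$. ∎

**Proof of Theorem 4.** Wildness of $\gamma$ is expressed by the tame sentence
$$\exists\bar X\,\exists V,Y_0,Y_1\ \big((V,Y_0,Y_1)\text{ is a switch at }\bar X\ \wedge\ \mathbb P_{>0}\pi\ (\pi\in\mathrm{cl}(V))\big),$$
so it is decidable by Theorem 3.

Let $\gamma$ be wild. Given $\mathcal P$, consider the sentence
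$$\exists\bar X\,\exists V,Y_0,Y_1,\ell\ \big((V,Y_0,Y_1)\text{ is a switch at }\bar X\ \wedge\ \forall Y(\gamma\to\mathbb P_{>0}\pi\ (\pi\text{ is good}))\big),$$
where $y(v)=1$ means that $Y$ differs from $Y_0$ in the subtree of $v$.

Suppose $\mathcal P$ has value 1. Take a switch with $\mu(\mathrm{cl}(V))>0$, shrink $V$ by Lemma 10, and replace $Y_1$ by the corresponding mixture. Lemma 12(1) shows that the sentence is true.

Suppose $\mathcal P$ does not have value 1. For any switch, every $y:V\to\{0,1\}$ is obtained from a mixture, and mixtures satisfy $\gamma$. Lemma 12(2) shows that the sentence is false. ∎

For families closed under subsets, the unrestricted existential quantifiers are not needed.

**Corollary 13.** *Let $\mathcal C$ be an MSO-definable family of sets of nodes, closed under subsets. The theory of the binary tree in MSO+∇, with all set quantifiers restricted to $\mathcal C$, is decidable if and only if every member of $\mathcal C$ has null closure.*

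*Proof.* If all closures are null, the guard defining $\mathcal C$ is tame, and the logic translates into the symmetric fragment.

Otherwise, $\mathcal C$ contains an antichain as in Lemma 10. We express the following: there are an antichain $V\in\mathcal C$ and a labelling $\ell$ such that, for every $y$, the good branches have positive measure. The function $y$ is a subset of $V$. Since $v$ is injective and first-order definable, $\ell$ can be coded by subsets of $V$. So can the sequence of states of $\mathcal P$ along a branch, and all remaining conditions are first-order. Subsets of $V$ belong to $\mathcal C$, so this is a sentence of the restricted logic. By Lemma 12, it is true exactly when $\mathcal P$ has value 1. ∎

Call a set *$k$-porous* if its set of ancestors contains no complete binary subtree of height $k$. Its closure is null, and may be uncountable when $k\ge2$. On the other hand, Lemma 10 applied to the set of all nodes gives an antichain whose closure is not null. The table lists some instances of Corollary 13.

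| Range of the set quantifiers | MSO+∇ |
|---|---|
| finite sets, thin sets | decidable [3, 4] |
| $k$-porous sets, $k$ fixed | decidable |
| antichains | undecidable |
| all sets | undecidable [2, 5] |

## 7 Deciding emptiness of automata with harmless choice for Adam

**Alternating automata.** We recall the model of [8]. There is one initial state, and the states are divided between Eve and Adam. Besides *split* transitions $q\to_a(q_0,q_1)$, there are *local* transitions $q\to_aq'$, which do not move in the tree. Every state has a transition on every letter. As in [8], we assume that there is no cycle of local transitions on a single letter.

The owner of the current state picks a transition for the current letter. After a split transition, the direction is drawn uniformly at random. Once strategies $\sigma$ for Eve and $\tau$ for Adam are fixed, there is exactly one play along each branch, and plays are measured by their branches.

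A tree is accepted if Eve has a strategy such that, against every $\tau$:

- every play has its limsup in $F_\forall$;
- almost every play has its limsup in $F_1$;
- every finite play ending in a positive state has nonzero probability of remaining in positive states forever.

The *transition graph* has an edge from the source of each transition to each of its targets. Cycles need not be simple.

**Definition 14** (Harmless choice). Suppose that Adam's states have only local transitions, and that for each of his states and each letter, one transition is designated as *canonical*. His other transitions are *non-canonical*. The automaton has *harmless choice for Adam* if every cycle through a non-canonical transition satisfies:

- **(C1)** its largest state is not in $F_\forall\setminus F_1$;
- **(C2)** it visits a state which is not positive.

Limited choice [8] is the case where there is no such cycle. Classical alternating parity automata correspond to $F_1=F_\forall$ and $F_{>0}=\emptyset$, with Adam announcing his split transitions by local moves.

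**Theorem 15.** *Every alternating nonzero automaton with harmless choice for Adam translates effectively into a non-deterministic one. Hence emptiness is decidable for this class. It is undecidable if either (C1) or (C2) is dropped.*

*Proof.* We define a surrogate by a game without chance.

**The certificate game.** The game is played on an input tree equipped with sets $Z$ and $T$. Transitions are chosen as before, but Adam chooses the directions.

Whenever the state is positive, Eve is bound by a *promise*. A promise begins in the *searching* phase, in which she names a direction after each split transition, before Adam chooses. At any node of $T$, she may declare the promise *settled*. A move *breaks* the promise if it is one of the following:

- a non-canonical transition;
- in the searching phase, a move in the direction she did not name;
- in the settled phase, a move to a node outside $T$.

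A new promise begins whenever the state is positive and no unbroken promise is in force. Eve wins a play if:

- **(W1)** its limsup is in $F_\forall$;
- **(W2)** its limsup is in $F_1$, or its branch is in $Z^\infty$;
- **(W3)** it leaves the positive states only by split moves which break the promise;
- **(W4)** no promise remains in the searching phase forever.

This is the acceptance game of an alternating tree automaton with an ω-regular condition. So "Eve wins the certificate game" is expressible in MSO. We check that it is a surrogate.

**Property (S).** Let $(Z,T)$ be a certificate, and let Eve use a winning strategy of the certificate game in the acceptance game. Fix $\tau$. The sure and almost-sure conditions follow from (W1) and (W2).

Let $h$ be a finite play ending in a positive state. By (C2), the continuations of $h$ within positive states contain boundedly many non-canonical moves. Choose a finite such continuation, consistent with both strategies, with as many non-canonical moves as possible. By maximality and (W3), $\tau$ plays canonically on all its further continuations within positive states.

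Now follow the directions named by Eve. The promise is not broken, so the states remain positive, and by (W4) it is eventually settled, at some node $n\in T$. The plays which continue along the branches of $\mathrm{stay}(T,n)$ never break the promise, and so remain positive. They have probability $\mu(\mathrm{stay}(T,n))>0$.

**Property (L).** Let $\sigma$ win the acceptance game. Consider a finite play $h$ consistent with $\sigma$ and a branch $\pi$ through its last node. Let $h\cdot\pi$ be the continuation along $\pi$ in which Eve follows $\sigma$ and Adam plays canonically.

The set $N_h$ of those $\pi$ for which $h\cdot\pi$ has its limsup outside $F_1$ is null. If $h$ ends in a positive state, the set $B_h$ of those $\pi$ for which $h\cdot\pi$ remains positive has positive measure. There are countably many $h$. Let $(Z,T)$ certify all these sets.

In the certificate game, Eve chooses transitions according to $\sigma$. When a promise begins after a play $h$, she picks $m\in T$ with $\mathrm{stay}(T,m)\subseteq B_h$. Moving $m$ down along a branch of this set if necessary, she takes $m$ below the current node. She names the directions towards $m$ and settles at $m$. This ensures (W4).

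While the promise is unbroken, the play is a prefix of $h\cdot\pi$ for some $\pi\in B_h$, so its states are positive. Also, a local move from a positive state always leads to a positive state, since $\sigma$ wins against every $\tau$. This gives (W3). Condition (W1) holds because $\sigma$ is surely winning.

For (W2), a play with finitely many non-canonical moves has the form $h\cdot\pi$, and $N_h\subseteq Z^\infty$. In a play with infinitely many, the limsup is the largest state of a cycle through a non-canonical transition. It then belongs to $F_1$, by (W1) and (C1).

Lemma 8 and Theorem 1 now give the first two statements.

**Sharpness.** Emptiness is undecidable for universal automata with an almost-sure co-Büchi condition [2]. These have no positive states, so they satisfy (C2). Appendix C proves undecidability for automata which satisfy (C1). ∎

## 8 Satisfiability over Markov chains

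**Arbitrary measures.** We can interpret the probabilistic quantifiers with any Borel probability measure $\nu$ on branches. Say that a tame formula has *thin guards* if the guards it uses in (R3) are satisfied only by thin sets.

**Theorem 16.** *It is decidable whether a sentence with thin guards is true for some $\nu$.*

*Proof.* We repeat Sections 4 and 5 with $\nu$ in the definitions of accepting runs and certificates. Only Lemmas 6 and 11 need changes.

In Lemma 6, if $B_i$ contains an atom, we take this singleton as $C_i$, discarding repetitions. The other sets $B_i$ carry an atomless measure and are shrunk as before. The rest of the proof is unchanged.

For a set $A$ of nodes, let $\mathrm{At}(A)$ be the set of branches which eventually stay in $A$. Applying the construction of $T$ to the singletons of the atoms gives a set $A$ such that $\mathrm{At}(A)$ is exactly the set of atoms of $\nu$. We add $A$ as a parameter to all formulas and automata. They will be correct for every such pair $(\nu,A)$.

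In Lemma 11, the set $\mathrm{cl}(D(g))$ is null for the atomless part of $\nu$. Otherwise Lemma 10 would give a switch with $\mathrm{cl}(V)$ uncountable, and hence a mixture which is not thin. We replace (b′) by
$$\mathrm{Bad}(\rho)\subseteq Z^\infty\cup\big(\mathrm{cl}(D(g))\setminus\mathrm{At}(A)\big).$$
The right-hand side is $\nu$-null, so part (1) still holds.

For part (2), add the singletons of the atoms to the countable family. The run $\rho'$ satisfies the new condition, since it agrees with $\rho$ along $\mathrm{cl}(D)$ and $\mathrm{Bad}(\rho)$ contains no atom. In the proof of (c) there is one new case, namely $\mathrm{Pos}(\rho,m)\subseteq\mathrm{cl}(D)$. Then this set contains an atom. The atom also belongs to $\mathrm{Pos}(\rho',m)$, and its singleton is certified.

So every sentence $\varphi$ with thin guards has a surrogate $\varphi^*(A,Z,T)$. Call $(A,Z,T)$ *realizable* if there is $\nu$ whose set of atoms is $\mathrm{At}(A)$ and for which $(Z,T)$ is a certificate. Then $\varphi$ is true for some $\nu$ if and only if some realizable triple satisfies $\varphi^*$.

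A triple is realizable exactly when:

- $\mathrm{At}(A)$ is countable and disjoint from $Z^\infty$;
- each of the sets $\{0,1\}^\omega\setminus Z^\infty$ and $\mathrm{stay}(T,n)\setminus Z^\infty$, for $n\in T$, meets $\mathrm{At}(A)$ or is uncountable.

These conditions are necessary, since a set of positive measure without atoms is uncountable. Conversely, every uncountable Borel set contains a Cantor set, and so carries an atomless probability measure. Take one such measure for each uncountable set in the list, and the Dirac measure at each point of $\mathrm{At}(A)$. A convex combination of these countably many measures, with positive weights, realizes the triple.

Realizability is thus expressible in MSO, and Rabin's theorem concludes the proof. ∎

**Markov chains.** Consider a labelled Markov chain with countably many states and an initial state. Its *unfolding* is the tree of its finite paths of positive probability, with the child relation and the labels. Formulas can be evaluated on the unfolding, with branch variables ranging over infinite paths. A set is thin if countably many infinite paths stay among its ancestors.

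**Corollary 17.** *It is decidable whether a formula with thin guards holds in the unfolding of some Markov chain.*

*Proof.* Enumerate the successors of each state, and code the path which takes successors $i_1,\dots,i_k$ by the node $1^{i_1}0\cdots1^{i_k}0$. MSO can say that a set $U$ is the code of a tree without leaves, and can interpret this tree in $U$. Its infinite paths correspond to the branches of $U^\infty$. The coding preserves thinness in both directions, since it adds to a closure only branches ending in $1^\omega$.

A Markov chain induces a measure $\nu$ with $\nu(U^\infty)=1$ and $\nu([n])>0$ for all $n\in U$. Conversely, the conditional probabilities of such a measure make $U$ a Markov chain. Both conditions on $\nu$ are expressible by (R1) and (R4). We quantify $U$ and the labels existentially, translate the formula, and apply Theorem 16. ∎

## Conclusion

Nonzero automata are closed under fixed points, probabilistic branch quantifiers and tame universal quantifiers. This yields a decidable logic which contains both Rabin's MSO and the qualitative probabilistic logics of [3, 8]. Among MSO-definable ranges, the tame ones are exactly those which can be added to it without losing decidability. As for MSO itself, the complexity is non-elementary.

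Symmetric formulas define languages which are recognizable together with their complements. We do not know whether they define all such languages.

## Appendix

### A From surrogates to automata (end of the proof of Lemma 8)

Let $\mathcal B$ be a parity automaton for $P^*$, which accepts when the largest priority seen infinitely often on each branch is even. The nonzero automaton guesses $Z$, $T$ and a run of $\mathcal B$. Its state at a node $n$ records:

- the state of $\mathcal B$ at $n$, and whether $n\in Z$ and $n\in T$;
- the largest priority $p'$ seen after the last strict ancestor of $n$ in $Z$, up to and including $n$. If there is no such ancestor, $p'$ is the largest priority since the root.

The *colour* of this state is $(1,p')$ if $n\in Z$. Otherwise it is $(0,p)$, where $p$ is the priority at $n$. Colours are ordered lexicographically, and states are ordered by colour, with ties broken arbitrarily.

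Let $p$ be the limsup of the priorities on a branch. The limsup of the colours is $(1,p)$ if the branch belongs to $Z^\infty$, and $(0,p)$ otherwise.

Let $F_\forall$ be the set of states whose colour has an even second component, $F_1$ the set of those whose colour has first component $0$, and $F_{>0}$ the set of those recording $n\in T$. A run is accepting exactly when the run of $\mathcal B$ is accepting and $(Z,T)$ is a certificate. ∎

### B Thinning (proof of Lemma 10)

Let $c=\mu(\mathrm{cl}(U))$, and let $S_0$ be the set of ancestors of elements of $U$. Enumerate all nodes as $u_1,u_2,\dots$. We build ancestor-closed sets $S_0\supseteq S_1\supseteq\cdots$ such that every node of $S_i$ has a descendant in $U\cap S_i$.

If $u_i\notin S_{i-1}$, let $S_i=S_{i-1}$. Otherwise follow the leftmost path of $S_{i-1}$ from $u_i$.

- If this path ends, its last node $v_i$ is a leaf, and so belongs to $U$. Let $S_i=S_{i-1}$.
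- If it is infinite, choose on it a node $w_i$, deeper than all the $v_j$ defined so far, with $\mu([w_i])<c\,2^{-i-1}$. This is possible because $\mu$ has no atoms. Choose a descendant $v_i$ of $w_i$ in $U\cap S_{i-1}$. To obtain $S_i$, delete all descendants of $w_i$ which are not ancestors of $v_i$.

In both cases the invariant is preserved, and the leftmost path of $S_i$ from $u_i$ ends at the leaf $v_i$. Later stages delete only nodes deeper than $v_i$.

Let $S=\bigcap_iS_i$, and let $V$ be the set of all the $v_i$. These are leaves of $S$, so $V$ is an antichain contained in $U$. Every node of $S$ is some $u_i$, and $v_i$ is then its leftmost descendant in $V$. So $S$ is the set of ancestors of $V$. Finally, $\mathrm{cl}(V)$ contains $\mathrm{cl}(U)\setminus\bigcup_i[w_i]$, which has measure at least $c/2$. The argument used only that the measure is finite and atomless. ∎

### C Undecidability without (C2) (end of the proof of Theorem 15)

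Given a simple probabilistic automaton $\mathcal P$, we build an alternating automaton on $\Sigma\cup\{\#\}$ which simulates $\mathcal P$ from $s_0$. At each node, in the simulated state $s$, Adam chooses a bit $y$ by a local transition. A split transition follows:

- on $a\in\Sigma$, direction $d$ receives $\delta(s,a,d\oplus y)$;
- on $\#$ with $s$ final, both directions receive a fresh copy $\hat s_0$ of $s_0$;
- on $\#$ with $s$ not final, direction $0$ receives an absorbing state $\bot$ and direction $1$ receives $\hat s_0$.

All states except $\bot$ are positive. The two largest states are $\hat s_0$ and $\bot$, and $F_\forall=F_1=\{\hat s_0,\bot\}$. So (C1) holds. Eve has no choices, and a strategy of Adam amounts to a function $y$ from nodes to bits.

Suppose $\mathcal P$ has value 1. Label the tree level by level with $w_1\#w_2\#\cdots$, as in Lemma 12. The sure and almost-sure conditions hold. For every $y$, the coins are independent and fair. From any positive state, the play avoids $\bot$ in the current block with probability at least $1/2$. It then avoids $\bot$ in each later block $i$ with conditional probability at least $1-2^{-i}$. The product is positive, so the tree is accepted.

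Suppose $\mathcal P$ does not have value 1, and that some tree is accepted. By the sure condition, every play along a branch with finitely many $\#$ reaches $\bot$. Almost every other branch takes direction $0$ at infinitely many $\#$-nodes. Fix such a branch and choose $y$ at random. The blocks ending at these nodes fail independently, with probability bounded away from $0$, so $\bot$ is reached almost surely. By Fubini's theorem, there is $y$ for which almost every play reaches $\bot$. This contradicts the positive condition at the initial state.

Hence the language is non-empty if and only if $\mathcal P$ has value 1. ∎
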